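# A Short Proof of the Quadratic Kernel for Subset Feedback Vertex Set in Split Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a graph $G$, a set $T$ of terminal vertices and an integer $k$, the Subset Feedback Vertex Set (Subset-FVS) problem asks whether deleting at most $k$ vertices can destroy all cycles through terminals. Philip, Rajan, Saurabh and Tale [Algorithmica (2019)] proved that on split graphs this problem has a kernel with $O(k^2)$ vertices and edges, and with at most $10k$ vertices on the clique side. Their proof uses ten reduction rules and three forms of the Expansion Lemma. We derive the theorem from one elementary lemma about multiway cuts. One application of the lemma bounds the clique side, and one more at each remaining clique vertex bounds the number of edges. The only outside result needed is that maximum bipartite matchings can be found in polynomial time. The bound on the clique side improves to $6k$.

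## 1 Introduction

Many graph problems ask for a small set of vertices that meets every obstruction of some kind. In Feedback Vertex Set (FVS) the obstructions are all the cycles of the graph. In Subset-FVS, which goes back to Even et al. [6], they are the cycles that visit a prescribed set of terminals. Subset-FVS is fixed-parameter tractable in the solution size $k$, as shown by Cygan et al. [5] and by Kawarabayashi and Kobayashi [11]. Hols and Kratsch [9] gave a randomized polynomial kernel.

This paper concerns *split graphs*, whose vertices can be divided into a clique and an independent set. Fomin et al. [7] showed that Subset-FVS is NP-complete already on this class.

> **Subset-FVS in Split Graphs**
>
> **Input:** A split graph $G$, a set $T\subseteq V(G)$ of terminals, and an integer $k$.
>
> **Parameter:** $k$.
>
> **Question:** Is there a set $S\subseteq V(G)$ with $|S|\le k$ such that no cycle of $G-S$ contains a terminal?

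On split graphs it suffices to hit the triangles through terminals, so kernels for 3-Hitting Set [1] compress the problem to $O(k^3)$ sets. The main theorem of Philip, Rajan, Saurabh and Tale [13, Theorem 1] gives a kernel with $O(k^2)$ vertices and edges and a clique side of size at most $10k$. They also showed that $O(k^{2-\epsilon})$ bits cannot be achieved unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

Bai and Xiao [2] later obtained a faster parameterized algorithm for the problem. Sheng and Xiao [14] recently gave kernels for 3-Hitting Set with a subquadratic number of elements. These re-encode the instance and may increase the parameter, and they do not yield the theorem of [13]. We know of no earlier proof of that theorem other than the original.

**Our results and methods:** We give a short proof of the theorem of Philip et al., with $6k$ in place of $10k$.

**Theorem 1.** *Every instance $(G;T;k)$ of Subset-FVS in Split Graphs with $k\ge 0$ can be transformed in polynomial time into an equivalent instance $(G';T';k')$ of the same problem such that $k'\le k$, $|V(G')|=O(k^2)$, $|E(G')|=O(k^2)$, and $G'$ has a split partition $(K',I')$ with $|K'|\le 6k$.*

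Once the clique $K$ contains no terminal, we ignore the edges inside $K$. The task is then to separate the vertices of $K$ from one another in a bipartite graph, which is a multiway cut problem. Our one tool, Lemma 2, says that if $Z$ separates the vertices of a set $A$ from one another, then all but $2|Z|$ vertices of $A$ can be discarded without changing the optimum. Taking $A=K$ bounds the clique side.

The same lemma bounds the degrees. A solution that avoids a vertex $v\in K$ is again a multiway cut, now for the set obtained from $K$ by replacing $v$ with its terminal neighbours. For this set we can simply take $Z=K\setminus\{v\}$.

The proof in [13] applies ten rules exhaustively, partitions the graph into six parts, and needs three forms of the Expansion Lemma and three separate exchange arguments. The proof below makes a single pass through three rules and has one exchange argument.

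Several ingredients come from earlier work. The removal of terminals from the clique, the greedy triangle packing, and the plan of deleting edges at clique vertices are all from [13]. Lemma 2 is a crown argument in the sense of Chor, Fellows and Juedes [3]. Its device of assigning two components to a separator vertex comes from the degree reduction in Thomassé's kernel for FVS [15]. For multiway cut itself, linear programming reduces the number of vertices to be separated to $2k$, by work of Guillemot [8], Cygan et al. [4], and Kratsch and Wahlström [12]. The last of these papers also analyses optimal cuts through a bipartite graph much like the one in Lemma 2. We use none of these results as a black box. Our contribution is to show that both halves of the kernel are instances of one statement about cuts, which has a short direct proof.

**Organization of the rest of the paper:** Section 2 fixes notation, translates the problem into a cut problem, and proves the lemma on cuts. Section 3 proves Theorem 1, and Section 4 concludes.

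## 2 Preliminaries

### 2.1 Graphs

Graphs are finite, simple and undirected. For a vertex set $W$ of a graph $H$, we write $N_H(W)$ for the set of vertices outside $W$ that have a neighbour in $W$. Given a matching $M$, a path is *alternating* if its edges lie alternately outside and inside $M$. If $M$ is maximum, then no alternating path joins two distinct unmatched vertices, since switching along it would enlarge $M$. A maximum matching of a bipartite graph can be computed in polynomial time [10].

Let $A\subseteq V(H)$. An *$A$-cut* of $H$ is a set $S\subseteq V(H)$ such that every component of $H-S$ contains at most one vertex of $A$. The set $S$ may contain vertices of $A$. We write $\mu(H,A)$ for the minimum size of an $A$-cut. Deleting edges or vertices from $H$, or removing vertices from $A$, cannot increase this value.

### 2.2 Kernelization

A *solution* of $(G;T;k)$ is a set $S\subseteq V(G)$ such that no cycle of $G-S$ contains a terminal. The instance is a YES instance if it has a solution of size at most $k$. Two instances are *equivalent* if they have the same answer, and a reduction rule is *safe* if its output is equivalent to its input.

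To *answer YES* or *answer NO* means to stop and output the empty graph with $k'=0$ or $k'=-1$, respectively. Both outputs meet the bounds of Theorem 1. (For $k\ge1$, a triangle with one terminal and $k'=0$ serves equally well as the NO instance.)

### 2.3 Split Graphs

A *split partition* $(K,I)$ of $G$ divides $V(G)$ into a clique $K$ and an independent set $I$. When $T\subseteq I$, the *incidence graph* of the instance is the bipartite graph on $K\cup T$ formed by the edges of $G$ between $K$ and $T$.

**Lemma 1.** *Suppose that $T\subseteq I$, and let $H$ be the incidence graph. For $S\subseteq V(G)$ the following are equivalent:*

- *(a) $S$ is a solution;*
- *(b) no vertex of $T\setminus S$ has two neighbours in $K\setminus S$;*
- *(c) $S\cap V(H)$ is a $K$-cut of $H$.*

*In particular, $(G;T;k)$ is a YES instance if and only if $\mu(H,K)\le k$.*

*Proof.* Suppose $t\in T\setminus S$ has two neighbours $u,u'\in K\setminus S$. Then the triangle on $\{u,t,u'\}$ violates (a), and the path $utu'$ violates (c). Conversely, all neighbours of a terminal lie in $K$, so a terminal on a cycle of $G-S$ violates (b). So does the second vertex of any path in $H-S$ between two distinct vertices of $K$. ∎

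### 2.4 A Pruning Lemma

**Lemma 2.** *Given a graph $H$, a set $A\subseteq V(H)$ and an $A$-cut $Z$ of $H$, one can find in polynomial time a set $D\subseteq A\setminus Z$ such that*
$$|A\setminus D|\le 2|Z|\qquad\text{and}\qquad \mu(H-D,\,A\setminus D)=\mu(H,A).$$

*Proof.* For $a\in A\setminus Z$, let $C_a$ be the vertex set of the component of $H-Z$ that contains $a$. Then $N_H(C_a)\subseteq Z$. Since $Z$ is an $A$-cut, the sets $C_a$ are pairwise disjoint and $C_a\cap A=\{a\}$.

Give each vertex of $Z\cap A$ one *slot*, and each vertex of $Z\setminus A$ two slots. Form a bipartite graph by joining each $a\in A\setminus Z$ to all slots of all vertices in $N_H(C_a)$. Compute a maximum matching $M$ of this graph, and let $D$ be the set of unmatched vertices of $A\setminus Z$. There are $2|Z|-|Z\cap A|$ slots, so
$$|A\setminus D|=|Z\cap A|+|M|\le 2|Z|.$$
It remains to turn any $(A\setminus D)$-cut $S$ of $H-D$ into an $A$-cut of $H$ that is no larger.

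Let $Y\supseteq D$ be the set of vertices of $A\setminus Z$ that can be reached from $D$ by alternating paths. Put
$$W=\bigcup_{a\in Y}C_a,\qquad X=N_H(W)\subseteq Z,\qquad S^*=(S\setminus W)\cup X.$$

*The set $S^*$ is no larger than $S$.* Each slot of a vertex of $X$ has a neighbour in $Y$, so it too can be reached from $D$ by an alternating path. As $M$ is maximum, the slot is matched, and its partner lies in $Y\setminus D$. For $x\in X$, let $Q_x$ be the union of $\{x\}$ and the sets $C_a$ for which $a$ is matched to a slot of $x$. The sets $Q_x$ are pairwise disjoint, connected in $H$, and contained in $(W\cup X)\setminus D$. By the choice of the number of slots, each contains two vertices of $A\setminus D$. Hence $S$ meets every $Q_x$, and so $|S\cap(W\cup X)|\ge|X|$. This gives $|S^*|\le|S|$.

*The set $S^*$ is an $A$-cut of $H$.* For $a\in Y$, the set $C_a$ avoids $S^*$ and has all its neighbours in $X$. So it is a component of $H-S^*$, and it contains just one vertex of $A$. Every other component of $H-S^*$ avoids $S^*\cup W$, which contains $S\cup D$. It therefore lies within a component of $(H-D)-S$, and contains at most one vertex of $A$. ∎

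## 3 Kernel Bounds for Subset-FVS in Split Graphs

Let $(G;T;k)$ be the input, with $k\ge0$. Fix a split partition $(K,I)$ of $G$; it is standard that one can be found in polynomial time. Our rules delete only vertices, or edges between $K$ and $I$, so what remains of $(K,I)$ is always a split partition. The symbols $G,T,k,K,I$ refer to the current instance.

We apply Rule 1 once, then Rule 2 once, and then Rule 3 once at each remaining vertex of $K$. The first rule clears the clique side of terminals.

**Reduction Rule 1.** If $|K|\le k+1$, or if $|K|=k+2$ and some $k$-element subset of $K$ is a solution, answer YES. Otherwise decrease $k$ by $|T\cap K|$, and delete the vertices of $T\cap K$ from $G$ and $T$.

The test examines at most $\binom{|K|}{2}$ subsets, so it takes polynomial time.

**Lemma 3.** *Reduction Rule 1 is safe.*

*Proof.* If $|K|\le k+1$, we can delete at most $k$ vertices so that at most one vertex of $K$ remains. The resulting graph is a forest. Thus the answer YES is correct whenever it is given.

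Suppose it is not given, and let $S$ be a solution of size at most $k$. Then $|K\setminus S|\ge3$, since otherwise $|K|=k+2$ and $S$ is a $k$-element subset of $K$. Every vertex of $K\setminus S$ therefore lies on a triangle of $G-S$, so $T\cap K\subseteq S$. Hence the solutions of size at most $k$ are exactly the sets $(T\cap K)\cup S'$, where $S'$ is a solution of the new instance of size at most $k-|T\cap K|$. ∎

From now on $T\subseteq I$, and $H$ denotes the current incidence graph. By Lemma 1, any change that preserves $k$ and $\mu(H,K)$ is safe.

### Bounding the Clique Side

**Reduction Rule 2.** Greedily choose a maximal family $\mathcal P$ of vertex-disjoint paths $utu'$ in $H$ with $t\in T$. If $|\mathcal P|>k$, answer NO; this includes the case $k<0$. Otherwise let $Z$ be the set of vertices on these paths, apply Lemma 2 to $(H,K,Z)$, and delete the resulting set $D\subseteq K$ from $G$.

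**Lemma 4.** *Reduction Rule 2 is safe. If it does not answer NO, it leaves at most $6k$ vertices on the clique side.*

*Proof.* Every $K$-cut meets every path of $\mathcal P$, so the answer NO is correct. By maximality of $\mathcal P$, the set $Z$ satisfies condition (b) of Lemma 1. It is therefore a $K$-cut, and Lemma 2 applies. The new incidence graph is $H-D$ and the new clique side is $K\setminus D$. Lemma 2 gives $\mu(H-D,K\setminus D)=\mu(H,K)$ and $|K\setminus D|\le2|Z|\le6k$. ∎

### Bounding the Degrees on the Clique Side

For $v\in K$, put $A_v=(K\setminus\{v\})\cup N_H(v)$. The following holds in every incidence graph.

**Lemma 5.** *A set $S\subseteq V(H)\setminus\{v\}$ is a $K$-cut of $H$ if and only if it is an $A_v$-cut of $H-v$.*

*Proof.* If $S$ is not a $K$-cut, then by Lemma 1 there is a path $utu'$ in $H-S$ with $t\in T$. If this path avoids $v$, it joins two vertices of $A_v$ in $(H-v)-S$. If, say, $u=v$, then the edge $tu'$ does so.

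Conversely, suppose that a path in $(H-v)-S$ joins two distinct vertices of $A_v$. If both ends lie in $K$, then $S$ is not a $K$-cut. Otherwise one end is a vertex $t\in N_H(v)$, and the next vertex $u$ on the path lies in $K\setminus\{v\}$. Then $vtu$ is a path in $H-S$, and again $S$ is not a $K$-cut. ∎

Deleting $K\setminus\{v\}$ from $H-v$ leaves no edges, so $K\setminus\{v\}$ is an $A_v$-cut of $H-v$. We may therefore use Lemma 2 again.

**Reduction Rule 3 (at a vertex $v\in K$).** Apply Lemma 2 to $(H-v,\ A_v,\ K\setminus\{v\})$ to obtain a set $D\subseteq N_H(v)$. Delete from $G$ all edges between $v$ and $D$.

**Lemma 6.** *Reduction Rule 3 is safe, and it leaves $v$ with at most $|K|-1$ neighbours in $T$.*

*Proof.* Let $H'$ be the new incidence graph. Then $A_v\setminus D=(K\setminus\{v\})\cup N_{H'}(v)$. By Lemma 2 this set has at most $2(|K|-1)$ elements, so $|N_{H'}(v)|\le|K|-1$.

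Clearly $\mu(H',K)\le\mu(H,K)$. For the reverse inequality, let $S$ be a minimum $K$-cut of $H'$. If $v\in S$, then $H-S=H'-S$, so $S$ is a $K$-cut of $H$. If $v\notin S$, then Lemma 5, applied to $H'$, shows that $S$ is an $(A_v\setminus D)$-cut of $H'-v=H-v$. Hence
$$\mu(H,K)\;\le\;\mu(H-v,\,A_v)\;=\;\mu\big((H-v)-D,\ A_v\setminus D\big)\;\le\;|S|.$$
Here the first inequality is Lemma 5 applied to $H$, and the equality is Lemma 2. ∎

We can now prove the main result.

**Theorem 1 (restated).** *Every instance $(G;T;k)$ of Subset-FVS in Split Graphs with $k\ge 0$ can be transformed in polynomial time into an equivalent instance $(G';T';k')$ of the same problem such that $k'\le k$, $|V(G')|=O(k^2)$, $|E(G')|=O(k^2)$, and $G'$ has a split partition $(K',I')$ with $|K'|\le 6k$.*

*Proof.* Apply Rules 1 and 2. If either gives an answer, we are done. Otherwise let $K'$ be the remaining clique side and $k'\le k$ the remaining budget, and apply Rule 3 at each vertex of $K'$ in turn. Let $I'=T'$ be the set of terminals that still have at least two neighbours, and let $G'$ be the subgraph of the current graph induced by $K'\cup T'$. All of this takes polynomial time.

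The rules are safe by Lemmas 3, 4 and 6. The vertices discarded in the last step play no part in condition (b) of Lemma 1. So $(G';T';k')$ is equivalent to the input.

Put $q=|K'|$, so that $q\le6k$ by Lemma 4. Rule 3 does not change $K'$ and never increases a degree. By Lemma 6, there are thus at most $q(q-1)$ edges between $K'$ and $T'$ at the end, and so $|T'|\le\binom q2$. Therefore
$$|V(G')|\le q+\binom q2\le 18k^2+3k\qquad\text{and}\qquad|E(G')|\le 3\binom q2\le54k^2.\qquad ∎$$

*Remark.* The proof in [13] also leaves each clique vertex with at most $k$ terminal neighbours. The theorem does not require this, but one of their rules recovers it here. In Rule 3, the matching from Lemma 2 pairs the surviving terminal neighbours of $v$ with distinct vertices of $K\setminus\{v\}$. If more than $k$ survive, then $k+1$ triangles through terminals pairwise meet only in $v$. We may then delete $v$ and decrease $k$ by one, answering NO if $k$ becomes negative. With this addition the kernel has at most $3k^2+6k$ vertices and $24k^2$ edges.

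## 4 Conclusion

We obtained the quadratic kernel for Subset-FVS in Split Graphs from one greedy packing and at most $6k+1$ bipartite matchings, all analysed by the same lemma. The constant $6$ is twice the approximation ratio of the greedy cut. Any $K$-cut of size at most $\rho k$ could be used in Rule 2 instead, and would give a clique side of size at most $2\rho k$.

Philip et al. [13] ask whether the independent side can be reduced to $O(k^{2-\epsilon})$ vertices, and whether chordal graphs admit a kernel of quadratic size. Our argument settles neither question. Lemma 2 holds in all graphs, but the translation in Lemma 1 relies on all neighbours of terminals lying in a single clique.
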